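\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Tm}{\boldsymbol{Tm}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
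\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{fact}{Fact}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[An algebraic and quantitative characterization of adjunctions]{An algebraic and quantitative characterization of adjunctions between classes of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint functor, Prevariety, Generalized quasi-variety, Matrix power, Dominion, Singular cardinal hypothesis, Radin forcing}

\begin{abstract}
Moraschini decomposed the right adjoints between generalized quasi-varieties into a matrix power and a restriction to the solutions of a set of equations. We extend this decomposition to all prevarieties and find its least exponent. We then show that on generalized quasi-varieties adjointness need not be assumed. It suffices that the functor preserves limits and satisfies a bound $|\GG(\A)|\leq|A|^{\kappa}$, provided that $2^{\mu}<\mu^{+\omega}$ for all large singular strong limit cardinals $\mu$. Relative to a supercompact cardinal, the threshold $\mu^{+\omega}$ is sharp.
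\end{abstract}

\maketitle

This paper asks how little must be known about a functor between classes of algebras in order to conclude that it is defined by terms and equations. Extending McKenzie's description of category equivalences \cite{Mc96}, Moraschini \cite[Theorem 5.1]{Mo18} proved that a non-trivial functor $\GG\colon\Y\to\X$ between generalized quasi-varieties is a right adjoint exactly when it has the form $\theta_{\LL}\circ[\kappa]$. Here $[\kappa]$ is a \textit{matrix power}, with values in an intermediate generalized quasi-variety $\K$, and $\theta_{\LL}$ restricts an algebra to the solutions of a set of equations $\theta$. We strengthen this theorem in two steps, which are combined in Theorem \ref{Thm:Main}.

The first step is elementary and follows Freyd's treatment of representable algebra-valued functors \cite{Fr66}. The decomposition holds for arbitrary \textit{prevarieties}, and its possible exponents can be determined exactly (Theorem \ref{Thm:Prevarieties}). Moreover, one equation suffices, and $\K$ can be chosen to be a quasi-variety whenever $\X$ is one (Lemma \ref{Lem:Intermediate}). On the other hand, there is a right adjoint between varieties for which $\K$ cannot be a variety (Example \ref{Exa:Monoids}).

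The second step is our main contribution. A functor $\theta_{\LL}\circ[\kappa]$ preserves limits and has \textit{polynomial growth}, in the sense that $|\GG(\A)|\leq|A|^{\kappa}$. We prove that on a generalized quasi-variety these two properties already yield a decomposition (Theorem \ref{Thm:Growth}), provided that
\begin{equation}\label{Eq:Dagger}\tag{$\dagger$}
2^{\mu}<\mu^{+\omega}\text{ for all sufficiently large singular strong limit cardinals }\mu.
\end{equation}
This condition follows from the singular cardinal hypothesis and, by Solovay's theorem, from the existence of a strongly compact cardinal \cite{Je03}. For functors of subexponential growth on quasi-varieties it is not needed (Theorem \ref{Thm:Subexp}). One would like to remove it altogether, but we show that this is impossible. Relative to a supercompact cardinal, it is consistent that $2^{\lambda}\leq\lambda^{+\omega+1}$ for every infinite $\lambda$, while some limit-preserving functor on a variety satisfies $|\GG(\A)|\leq|A|^{\aleph_0}$ and has no left adjoint (Theorems \ref{Thm:Counter} and \ref{Thm:Radin}). Since $2^{\lambda}$ never equals $\lambda^{+\omega}$, the bound in \eqref{Eq:Dagger} is optimal.

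The criterion for adjointness used in \cite{Mo18} is that of Ad\'amek and Rosick\'y \cite[Theorem 1.66]{AdRo94}, which requires the preservation of limits and of $\kappa$-directed colimits. Our result replaces the second requirement by one of its numerical consequences. The closest antecedents that we know are Koubek's study of the cardinalities of the values of endofunctors of $\Set$ \cite{Ko71} and the study of the size of left exact functors in \cite{AKT01}. The positive results combine Isbell's dominions \cite{Is66} with a tree argument modelled on the counting of types in stability theory \cite{Sh90}. The counterexample relies on Radin forcing \cite{Ra82} and on Todor\v{c}evi\'c's colourings \cite{To87}.

\section{Algebraic and set-theoretic preliminaries}

Our references for universal algebra, category theory and set theory are \cite{BuSa81}, \cite{AdRo94} and \cite{Je03}. We work in von Neumann--Bernays--G\"odel class theory with global choice (NBG). A language is a set of finitary operation symbols, and the empty algebra is admitted when there are no constants. The language of a class $\Y$ is $\LL_{\Y}$. Classes of algebras are viewed as categories whose arrows are all the homomorphisms. Limits are always small.

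A \textit{prevariety} is a class of similar algebras closed under isomorphisms, subalgebras and products, including the empty product. It is a \textit{generalized quasi-variety} if it is axiomatized by a set of implications $\bigwedge\Phi\to\varepsilon\approx\delta$, where $\Phi$ is a set of equations, and a \textit{quasi-variety} if the sets $\Phi$ can be taken finite. We write $\Phi\vDash_{\Y}\varepsilon\approx\delta$ when such an implication holds in $\Y$. The free one-generated algebra of $\Y$ is $\Tm_{\Y}(1)$. An algebra is \textit{$\kappa$-generated} if it has a generating set of size at most $\kappa$.

Let $\Sigma$ be a set of equations in a set of variables $Z$, and let $\Sigma(\A)\subseteq A^{Z}$ be its set of solutions in $\A$. Every prevariety $\Y$ contains an algebra $\PP$ \textit{presented by} $\Sigma$. This means that $\PP$ is generated by the entries of some $p\in\Sigma(\PP)$ for which
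\[
\hom(\PP,\A)\to\Sigma(\A),\qquad f\longmapsto f\circ p
\]
is bijective for all $\A\in\Y$. To obtain $\PP$, divide the term algebra by the least congruence that contains $\Sigma$ and has its quotient in $\Y$.

We recall the two constructions of \cite{Mo18}. Given a cardinal $\kappa>0$, the $n$-ary symbols of the language $\LL_{\Y}^{\kappa}$ are the sequences $\langle t_i:i<\kappa\rangle$ of $\LL_{\Y}$-terms in the variables $\vec x_1,\dots,\vec x_n$, where $\vec x_m=\langle x_m^i:i<\kappa\rangle$. The \textit{matrix power} $\A^{[\kappa]}$ has universe $A^{\kappa}$ and interprets such a symbol as
\[
\langle a_1,\dots,a_n\rangle\longmapsto\langle t_i^{\A}(a_1,\dots,a_n):i<\kappa\rangle.
\]
Letting homomorphisms act coordinatewise, we obtain a functor $[\kappa]$. The class of isomorphic copies of its values on $\Y$ is $\Y^{[\kappa]}$.

Next, let $\LL=\langle\tau(\psi):\psi\in\LL_{\X}\rangle$ be a family of symbols of a class $\K$, where $\tau(\psi)$ has the same arity as $\psi$. A set $\theta$ of equations in one variable is \textit{compatible} with $\LL$ in $\K$ if $\theta(\M)$ is closed under the operations in $\LL$ for all $\M\in\K$. The resulting $\LL_{\X}$-algebra is denoted by $\theta_{\LL}(\M)$, and $\theta_{\LL}$ acts on homomorphisms by restriction.

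\begin{Definition}
Let $\GG\colon\Y\to\X$ be a functor between prevarieties.
\begin{enumerate}[\normalfont 1.]
\item $\GG$ \textit{decomposes} (\textit{with exponent} $\kappa$) if it is naturally isomorphic to a functor $\theta_{\LL}\circ[\kappa]$, where $\theta$ is compatible with $\LL$ in $\Y^{[\kappa]}$.
\item $\GG$ is \textit{represented} by $\CC\in\Y$ if its underlying set-valued functor is naturally isomorphic to $\hom(\CC,\cdot)$.
\item $\GG$ has \textit{polynomial growth} if there is a cardinal $\kappa$ such that $|\GG(\A)|\leq|A|^{\kappa}$ for all $\A\in\Y$ of sufficiently large cardinality.
\item $\GG$ is \textit{trivial} if all its values are one-element algebras.
\end{enumerate}
\end{Definition}

Trivial functors are right adjoints. They correspond to the exponent $0$, and we leave them aside.

We write $\lambda^{+\xi}$ for the $\xi$-th cardinal after $\lambda$. If $\mu$ is a strong limit cardinal, then $\mu^{\cf\mu}=2^{\mu}$, and $\mu^{\nu}=\mu$ for $0<\nu<\cf\mu$. There are arbitrarily large strong limit cardinals of any given infinite regular cofinality. We also use Hausdorff's formula $(\lambda^{+})^{\nu}=\lambda^{+}\cdot\lambda^{\nu}$, for infinite $\lambda$ and $\nu$.

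\section{From representations to matrix powers}

The link between right adjoints and representable algebra-valued functors is due to Freyd \cite{Fr66}. It needs only the existence of presentations, and so it leads to the decomposition without any appeal to local presentability.

\begin{Theorem}\label{Thm:Prevarieties}
Let $\GG\colon\Y\to\X$ be a non-trivial functor between prevarieties and let $\kappa>0$. The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\GG$ has a left adjoint $\FF$, and $\FF(\Tm_{\X}(1))$ is $\kappa$-generated.
\item $\GG$ is represented by a $\kappa$-generated algebra.
\item $\GG$ decomposes with exponent $\kappa$.
\end{enumerate}
If they hold and $\kappa\geq|\LL_{\Y}|+\aleph_0$, then $\theta$ can be taken to consist of one equation.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The universe of $\GG(\A)$ is in natural bijection with
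\[
\hom(\Tm_{\X}(1),\GG(\A))\cong\hom(\FF(\Tm_{\X}(1)),\A).
\]

(ii)$\Rightarrow$(iii): The representing algebra $\CC$ is non-empty, because $\GG$ is non-trivial. Choose a generating sequence $c\in C^{\kappa}$, and let $\Theta(\vec x)$ be the set of all equations that it satisfies. Then $\Theta$ presents $\CC$. Replacing $\GG$ by an isomorphic functor, we may assume that $\GG(\A)$ has universe $\Theta(\A)$ and that $\GG(f)$ applies $f$ coordinatewise.

Consider an $n$-ary $\psi\in\LL_{\X}$, possibly with $n=0$. Let $\PP\in\Y$ be presented by $\Theta(\vec x_1)\cup\dots\cup\Theta(\vec x_n)$, with generating sequences $p_1,\dots,p_n\in\GG(\PP)$. There are terms $t_i$ such that
\[
\psi^{\GG(\PP)}(p_1,\dots,p_n)=\langle t_i^{\PP}(p_1,\dots,p_n):i<\kappa\rangle.
\]
Put $\tau(\psi)\coloneqq\langle t_i:i<\kappa\rangle$. Given $a_1,\dots,a_n\in\GG(\A)$, there is $f\colon\PP\to\A$ with $f\circ p_m=a_m$ for all $m$. Applying the homomorphism $\GG(f)$ to the last display, we see that $\psi^{\GG(\A)}$ is the restriction of $\tau(\psi)^{\A^{[\kappa]}}$. Thus $\GG=\theta_{\LL}\circ[\kappa]$, where $\theta$ contains, for each $\varepsilon\approx\delta\in\Theta$, the equation between the constant sequences with values $\varepsilon$ and $\delta$.

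If $\kappa\geq|\LL_{\Y}|+\aleph_0$, we can enumerate $\Theta$ as $\{\varepsilon_i\approx\delta_i:i<\kappa\}$. Then the single equation $\langle\varepsilon_i:i<\kappa\rangle\approx\langle\delta_i:i<\kappa\rangle$ can be used instead.

(iii)$\Rightarrow$(i): Assume that $\GG=\theta_{\LL}\circ[\kappa]$. Read coordinatewise, $\theta$ becomes a set $\Theta(\vec x)$ of $\LL_{\Y}$-equations. Given $\B\in\X$, take a sequence of variables $\vec x_b$ for each $b\in B$. Let $\Sigma$ consist of the sets $\Theta(\vec x_b)$ together with the coordinates of all equations
\[
\tau(\psi)(\vec x_{b_1},\dots,\vec x_{b_n})\approx\vec x_{\psi^{\B}(b_1,\dots,b_n)}.
\]
The solutions of $\Sigma$ in $\A$ are exactly the homomorphisms $\B\to\GG(\A)$. Hence the algebra presented by $\Sigma$ represents $\hom(\B,\GG(\cdot))$, and $\GG$ has a left adjoint $\FF$. Both $\FF(\Tm_{\X}(1))$ and the $\kappa$-generated algebra presented by $\Theta$ represent $\GG$, so they are isomorphic.
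\end{proof}

\begin{Lemma}\label{Lem:Intermediate}
For every functor $\theta_{\LL}\circ[\kappa]\colon\Y\to\X$ between prevarieties there is a prevariety $\K$ such that $[\kappa]\colon\Y\to\K$ and $\theta_{\LL}\colon\K\to\X$ are well-defined right adjoints. If $\X$ is a generalized quasi-variety, so is $\K$. If $\X$ is a quasi-variety and $\theta$ is finite, then $\K$ is a quasi-variety.
\end{Lemma}

\begin{proof}
Let $\K$ consist of the $\LL_{\Y}^{\kappa}$-algebras $\M$ such that $\theta(\M)$ is closed under $\LL$ and $\theta_{\LL}(\M)\in\X$. This class contains $\Y^{[\kappa]}$ and is closed under isomorphisms, subalgebras and products. The proof of (iii)$\Rightarrow$(i) above does not use non-triviality. It applies to $[\kappa]$ with no equations, and to $\theta_{\LL}$ with exponent $1$.

Given axioms for $\X$, replace each $\psi$ in them by $\tau(\psi)$, and add the premises $\theta(x)$ for every variable $x$ that occurs. Together with the implications expressing compatibility, these axiomatize $\K$. The remaining assertions follow.
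\end{proof}

\begin{Remark}
Among the classes $\Y$ closed under isomorphisms and subalgebras, only prevarieties satisfy the theorem. Indeed, suppose that every $\theta_{\LL}\circ[\kappa]\colon\Y\to\Set$ is a right adjoint, and let $\PP$ be a product of members of $\Y$. If $\PP$ is empty, then it equals one of its factors. Otherwise the restriction of $\hom(\PP,\cdot)$ to $\Y$ has the form $\theta_{\LL}\circ[\kappa]$, so there is a universal homomorphism from $\PP$ to a member of $\Y$. It is injective, since the projections factor through it. Hence $\PP\in\Y$.
\qed
\end{Remark}

Thus every non-trivial right adjoint into a quasi-variety decomposes through a quasi-variety. The corresponding statement for varieties is false.

\begin{exa}[\textsf{Monoids}]\label{Exa:Monoids}
Let $\Y$ be the variety of monoids and $\X$ that of groups with an additional binary operation $m$. Let $\GG(\A)$ be the $\omega$-th direct power of the group of units of $\A$, with
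\[
m(a,b)\coloneqq\langle(a_nb_n)^n:n\in\omega\rangle.
\]
This functor is represented by the free group $\CC$ on $\{e_n:n\in\omega\}$, so it is a right adjoint. Suppose that $\GG\cong\theta_{\LL}\circ[\kappa]$, where $\theta_{\LL}\colon\K\to\X$ is defined on a variety $\K\supseteq\Y^{[\kappa]}$. The natural bijection $\hom(\CC,\A)\to\theta(\A^{[\kappa]})$ has the form $f\mapsto f\circ c$ for a generating sequence $c\in C^{\kappa}$.

Let $\T$ be the free monoid on $\{x^i,y^i:i<\kappa\}$. Let $\pi\colon\T\to\CC*\CC$ send $x^i$ and $y^i$ to the two copies $c_i'$ and $c_i''$ of $c_i$ in the free product. The number of syllables in the normal form of $g^{-1}h$ defines a left-invariant metric on $\CC*\CC$. For $w\in T$, let $P(w)$ be the image under $\pi$ of the set of prefixes of $w$. For $v,w\in T^{\kappa}$, write $v\sim w$ if $\pi(v_i)=\pi(w_i)$ for all $i$ and the Hausdorff distances between $P(v_i)$ and $P(w_i)$ are bounded independently of $i$. Since $P(ww')=P(w)\cup\pi(w)P(w')$ for all words $w,w'$, the relation $\sim$ is a congruence of $\T^{[\kappa]}$. Therefore $\M\coloneqq\T^{[\kappa]}/{\sim}$ belongs to $\K$.

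The classes of $\vec x$ and $\vec y$ solve $\theta$ in $\M$, because $c$ solves $\theta$ and each free factor has diameter $1$. Let $w\in T^{\kappa}$ be the value of $m(\vec x,\vec y)\cdot m(\vec x,\vec y)^{-1}$, computed with the operations in $\LL$. The constant $1$ is interpreted as a sequence of closed terms, that is, of empty words. As $\theta_{\LL}(\M)$ is a group, we have $w\sim1$. Hence the syllable length of $\pi(v)$ is bounded, as $v$ ranges over the subwords of all the $w_i$.

Fix $n$, and let $\nu\colon\CC\to\mathbb{Z}$ be the exponent sum of $e_n$. Choose $i$ with $\nu(c_i)\neq0$, and let $t_i(\vec x,\vec y)$ be the $i$-th coordinate of the symbol that interprets multiplication. From $c\cdot1=c$ it follows that $t_i$ contains a variable $x^k$ with $\nu(c_k)\neq0$. So the $k$-th coordinate $v$ of $m(\vec x,\vec y)$ is a subword of $w_i$. Now $\pi(v)$ is the image of $c_k$ under the homomorphism $e_l\mapsto(e_l'e_l'')^l$. Killing all generators except $e_n'$ and $e_n''$ does not increase syllable length, and sends $\pi(v)$ to $(e_n'e_n'')^{n\nu(c_k)}$. Thus $\pi(v)$ has length at least $2n$. As $n$ was arbitrary, this is a contradiction.
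\qed
\end{exa}

\section{From polynomial growth to representations}

Throughout this section $\Y$ is a prevariety and $\HH\colon\Y\to\Set$ preserves limits. Since $\HH$ preserves monomorphisms, we regard $\HH(\B)$ as a subset of $\HH(\A)$ whenever $\B$ is a subalgebra of $\A$. A pair $\langle\A,a\rangle$ with $a\in\HH(\A)$ is \textit{minimal} if $a\notin\HH(\B)$ for every proper subalgebra $\B$ of $\A$. In that case we also call $\A$ minimal. The first lemma is the usual argument behind the adjoint functor theorem.

\begin{Lemma}\label{Lem:Minimal}\leavevmode
\begin{enumerate}[\normalfont 1.]
\item If $\A$ is minimal, then $|\hom(\A,\B)|\leq|\HH(\B)|$ for all $\B\in\Y$.
\item Every set-indexed family of minimal algebras has a minimal subdirect product.
\item If the minimal algebras have bounded cardinality, then $\HH$ is representable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\HH$ preserves intersections, for each $a\in\HH(\A)$ there is a least subalgebra $\B$ with $a\in\HH(\B)$. The pair $\langle\B,a\rangle$ is minimal.

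1. Let $\langle\A,a\rangle$ be minimal. If $\HH(f)(a)=\HH(g)(a)$, then $a$ belongs to the value of $\HH$ at the equalizer of $f$ and $g$, whence $f=g$.

2. Given minimal pairs $\langle\A_i,a_i\rangle$, let $c\in\HH(\prod_i\A_i)$ have components $a_i$. Let $\CC$ be the least subalgebra with $c\in\HH(\CC)$. Then $a_i$ belongs to the value of $\HH$ at the $i$-th projection of $\CC$, so this projection is all of $\A_i$.

3. Apply the last construction to a set of representatives of all minimal pairs. The natural map $\hom(\CC,\B)\to\HH(\B)$ given by $f\mapsto\HH(f)(c)$ is injective by the proof of 1. It is surjective because every element of $\HH(\B)$ comes from a minimal pair.
\end{proof}

The \textit{dominion} $\Dom_{\A}(S)$ of a subset $S$ of $\A\in\Y$ consists of the $a\in A$ such that any two homomorphisms from $\A$ to a member of $\Y$ that agree on $S$ also agree on $a$. We call $S$ \textit{dense} if $\Dom_{\A}(S)=A$. Estimates of the following kind go back to Isbell \cite{Is66}.

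\begin{Lemma}\label{Lem:Dominion}
Let $\sigma\geq|\LL_{\Y}|+\aleph_0$ be such that $\Y$ is axiomatized by implications with at most $\sigma$ premises. Let $\A\in\Y$ and $S\subseteq A$.
\begin{enumerate}[\normalfont 1.]
\item $|\Dom_{\A}(S)|\leq(|S|+2)^{\sigma}$.
\item If $\Y$ is a quasi-variety, then $|\Dom_{\A}(S)|\leq|S|+\sigma$, and $\Dom_{\A}(S)$ is the union of the dominions of the finite subsets of $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take variables $x_b$ and $y_b$ for $b\in A$, all distinct except that $x_b=y_b$ for $b\in S$. Let $\Delta$ be the set of equations true in $\A$ under $x_b\mapsto b$. For $\Gamma\subseteq\Delta$, let $\Gamma'$ result from replacing each $x_b$ by $y_b$. If $a\in\Dom_{\A}(S)\smallsetminus S$, then $\Delta\cup\Delta'\vDash_{\Y}x_a\approx y_a$. By the bound on the number of premises, there is $\Gamma\subseteq\Delta$ of size at most $\sigma$ such that
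\begin{equation}\label{Eq:Definable}
\Gamma\cup\Gamma'\vDash_{\Y}x_a\approx y_a.
\end{equation}
Rename the variables $x_b$ of $\Gamma$ with $b\notin S$ injectively into a fixed set $\{z_\xi:\xi<\sigma\}$, reserving $z_0$ for $x_a$. The resulting system has a solution in $\A$ that sends each $x_s$ with $s\in S$ to $s$. By \eqref{Eq:Definable}, every such solution sends $z_0$ to $a$. So the system determines $a$. There are at most $(|S|+\sigma)^{\sigma}=(|S|+2)^{\sigma}$ systems, which proves 1.

In a quasi-variety $\Gamma$ can be taken finite, and there are at most $|S|+\sigma$ finite systems. Moreover, \eqref{Eq:Definable} puts $a$ in the dominion of the finite set of those $s\in S$ for which $x_s$ occurs in $\Gamma$.
\end{proof}

A chain of non-dense subsets produces many homomorphisms.

\begin{Lemma}\label{Lem:Tree}
Let $\delta$ be an infinite regular cardinal, and suppose that $\A\in\Y$ is the union of an increasing chain $\langle S_\xi:\xi<\delta\rangle$ of non-dense subsets. For every strong limit cardinal $\mu>|A|+|\LL_{\Y}|+\aleph_0$ of cofinality $\delta$, there is $\B\in\Y$ such that $|B|=\mu$ and $|\hom(\A,\B)|\geq2^{\mu}$.
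\end{Lemma}

\begin{proof}
For $a\in A$, let $r(a)$ be the least $\xi$ with $a\in S_\xi$. Take a variable $z_{a,s}$ for each $a\in A$ and each function $s\colon r(a)\to\mu$. There are at most $\mu$ of them, because $r(a)<\cf\mu$. Let $\B\in\Y$ be presented by the equations which say that, for every $\eta\colon\delta\to\mu$, the map
\[
h_\eta\colon a\longmapsto z_{a,\eta\res r(a)}
\]
is a homomorphism on $\A$. Then $|B|\leq\mu$.

We show that the maps $h_\eta\colon\A\to\B$ are distinct. Suppose that $\eta(\xi)\neq\zeta(\xi)$, and choose distinct $f,g\colon\A\to\D$ in $\Y$ that agree on $S_\xi$. Consider the assignment
\[
z_{a,s}\longmapsto\begin{cases}g(a)&\text{if }r(a)>\xi\text{ and }s(\xi)=\zeta(\xi),\\ f(a)&\text{otherwise.}\end{cases}
\]
For any $\rho\colon\delta\to\mu$, its composition with $h_\rho$ is $g$ if $\rho(\xi)=\zeta(\xi)$, and is $f$ otherwise. So it satisfies the defining equations and induces $k\colon\B\to\D$. As $k\circ h_\eta=f$ and $k\circ h_\zeta=g$, we get $h_\eta\neq h_\zeta$.

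Hence $|\hom(\A,\B)|\geq\mu^{\delta}=2^{\mu}$. Finally, $|B|<\mu$ would imply $|B|^{|A|}<\mu$, so $|B|=\mu$.
\end{proof}

\begin{Theorem}\label{Thm:Growth}
Assume \eqref{Eq:Dagger}. If $\Y$ is a generalized quasi-variety, then every limit-preserving functor $\HH\colon\Y\to\Set$ of polynomial growth is representable.
\end{Theorem}

\begin{proof}
Take $\sigma$ as in Lemma \ref{Lem:Dominion}, and $\kappa\geq\sigma$ such that $|\HH(\B)|\leq|B|^{\kappa}$ for all large $\B$. Suppose that $\HH$ is not representable. By Lemma \ref{Lem:Minimal} there are minimal algebras $\A_i$, for $i<\kappa^{+}$, such that $2^{|A_i|}<|A_j|$ whenever $i<j$. We may assume that $|A_0|$ exceeds both $\kappa^{+}$ and the threshold in \eqref{Eq:Dagger}. Then $\mu\coloneqq\sup_i|A_i|$ is a singular strong limit cardinal of cofinality $\kappa^{+}$.

Let $\A$ be a minimal subdirect product of the $\A_i$. We have
\[
\mu\leq|A|\leq\mu^{\kappa^{+}}=2^{\mu}<\mu^{+\omega}.
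\]
Thus $|A|=\mu^{+n}$ for some $n\in\omega$. In particular, $\delta\coloneqq\cf|A|$ is greater than $\kappa$.

If $S\subseteq A$ and $|S|<|A|$, then $(|S|+2)^{\sigma}<|A|$. For $n=0$ this holds because $\mu$ is a strong limit. For $n>0$ it holds because $\mu^{\sigma}=\mu$ and Hausdorff's formula give $(\mu^{+(n-1)})^{\sigma}=\mu^{+(n-1)}$. By Lemma \ref{Lem:Dominion}, no such $S$ is dense. Therefore $\A$ is the union of a chain of non-dense subsets of length $\delta$.

Apply Lemma \ref{Lem:Tree} with a sufficiently large strong limit cardinal $\nu$ of cofinality $\delta$. We obtain $\B\in\Y$ of size $\nu$ such that
\[
2^{\nu}\leq|\hom(\A,\B)|\leq|\HH(\B)|\leq\nu^{\kappa}=\nu,
\]
a contradiction.
\end{proof}

For slower growth no assumption on cardinal arithmetic is needed.

\begin{Theorem}\label{Thm:Subexp}
Let $\Y$ be a quasi-variety and let $\HH\colon\Y\to\Set$ preserve limits. If $|\HH(\B)|<2^{|B|}$ for all sufficiently large $\B\in\Y$, then $\HH$ is represented by an algebra with a finite dense subset.
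\end{Theorem}

\begin{proof}
Let $\A$ be minimal and let $S\subseteq A$ be dense of least cardinality. Suppose that $S$ is infinite, and write it as the union of a chain of smaller sets of length $\cf|S|$. Their dominions are not dense, and they cover $A$ by Lemma \ref{Lem:Dominion}. By Lemmas \ref{Lem:Minimal} and \ref{Lem:Tree}, this contradicts the hypothesis on $\HH$.

So $S$ is finite, and Lemma \ref{Lem:Dominion} gives $|A|\leq|\LL_{\Y}|+\aleph_0$. By the proof of Lemma \ref{Lem:Minimal}, $\HH$ is represented by a minimal algebra.
\end{proof}

\section{From coherent families to counterexamples}

Condition \eqref{Eq:Dagger} was used to find a minimal algebra that is the union of a suitable chain. We now describe a configuration in which no such algebra exists. Its consistency is proved in the next section.

A \textit{long chain} in $\A$ is an increasing sequence of proper subalgebras with union $\A$, whose length is an uncountable regular cardinal. The \textit{switching function} on a set is defined by $s(a,b,c,d)=c$ if $a=b$, and $s(a,b,c,d)=d$ otherwise. When a closed unbounded class $E$ is fixed and $\alpha$ is a limit point of $E$, the phrase \textit{for almost all $\beta<\alpha$} means for all sufficiently large $\beta\in E\cap\alpha$.

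\begin{Definition}\label{Def:Coherent}
Let $E$ be a closed unbounded class of infinite cardinals. Let $\langle\D_\alpha:\alpha\in E\rangle$ be a family of algebras in a countable language, which includes a constant $0$ and a symbol $s$ interpreted as the switching function. The family is \textit{coherent} if the following hold for every $\alpha\in E$.
\begin{enumerate}[\normalfont 1.]
\item $D_\alpha\subseteq\mathcal{P}(\alpha)$, and $\alpha\leq|D_\alpha|<\beta$ for all $\beta\in E$ above $\alpha$.
\item $\D_\alpha$ has no long chain.
\item Suppose that $\alpha$ is a limit point of $E$, that $f$ is a $k$-ary symbol, and that $x_1,\dots,x_k\in D_\alpha$. Then for almost all $\beta<\alpha$ the sets $x_i\cap\beta$ belong to $D_\beta$ and
\[
f^{\D_\alpha}(x_1,\dots,x_k)\cap\beta=f^{\D_\beta}(x_1\cap\beta,\dots,x_k\cap\beta).
\]
\item Suppose that $\alpha$ is a limit point of $E$ of uncountable cofinality. Let $S\subseteq\prod_{\beta\in E\cap\alpha}D_\beta$ contain, for each $x\in D_\alpha$, some $g$ with $g(\beta)=x\cap\beta$ for almost all $\beta<\alpha$. Then $\{g(\beta):g\in S\}$ generates $\D_\beta$ for almost all $\beta<\alpha$.
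\end{enumerate}
\end{Definition}

Fix a coherent family. For $\alpha\in E$, the set $E_\alpha\coloneqq E\cap(\alpha+1)$ is compact in the order topology. Let $A_\alpha$ consist of the $g\in\prod_{\beta\in E_\alpha}D_\beta$ such that, for every limit point $\gamma\leq\alpha$ of $E$,
\[
g(\beta)=g(\gamma)\cap\beta\quad\text{for almost all }\beta<\gamma.
\]
By condition 3 this is the universe of a subalgebra $\A_\alpha$ of the product. The \textit{patch} of $g$ and $h$ along $W\subseteq E_\alpha$ is the function that agrees with $g$ on $W$ and with $h$ elsewhere. The patching arguments below are the standard ones for Boolean products and discriminator varieties \cite[Chapter IV]{BuSa81}.

\begin{Lemma}\label{Lem:Sections}
Let $\beta\leq\alpha$ be in $E$.
\begin{enumerate}[\normalfont 1.]
\item For $a,b\in A_\alpha$, the set $[a=b]$ on which they agree is clopen, and $s(a,b,g,h)$ is the patch of $g$ and $h$ along it. Moreover, $A_\alpha$ is closed under patches along all clopen sets.
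\item The projection $\A_\alpha\to\D_\beta$ and the restriction $\A_\alpha\to\A_\beta$ are surjective.
\item $|A_\alpha|=|D_\alpha|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $\gamma$ be a limit point. If $a(\gamma)=b(\gamma)$, then $a$ and $b$ agree at almost all points below $\gamma$. If $a(\gamma)\neq b(\gamma)$, they differ at almost all of them, since distinct subsets of $\gamma$ differ on a proper initial segment. So $[a=b]$ is clopen. The other claims follow from the definitions.

2. Let $x\in D_\beta$. Choose a clopen interval of $E_\alpha$ with maximum $\beta$ such that $x\cap\gamma\in D_\gamma$ for all its points $\gamma$. The function with value $x\cap\gamma$ on this interval and $0^{\D_\gamma}$ elsewhere lies in $A_\alpha$. Likewise, a member of $A_\beta$ can be extended by the values $0^{\D_\gamma}$.

3. Unless $\alpha=\min E$, each $g\in A_\alpha$ is determined by $g(\alpha)$, a suitable $\gamma\in E\cap\alpha$, and $g\res E_\gamma$. The claim follows by induction, using 2 for the lower bound.
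\end{proof}

\begin{Lemma}\label{Lem:NoChain}
The algebras $\A_\alpha$ have no long chain.
\end{Lemma}

\begin{proof}
Suppose that $\langle S_i:i<\delta\rangle$ is a long chain in $\A_\alpha$. By condition 2, for each $\beta\in E_\alpha$ there is a least $i(\beta)<\delta$ such that $S_{i(\beta)}$ projects onto $D_\beta$.

We show by induction on $\gamma\in E_\alpha$ that the function $i(\cdot)$ is bounded below $\delta$ on $E_\gamma$. Only limit points $\gamma$ need an argument. If $\cf\gamma\neq\delta$, the non-decreasing map $\beta\mapsto\sup i[E_\beta]$ from $E\cap\gamma$ to $\delta$ is bounded, and we are done. If $\cf\gamma=\delta$, apply condition 4 to the restrictions of the members of $S_{i(\gamma)}$. It gives $i(\beta)\leq i(\gamma)$ for almost all $\beta<\gamma$. The induction hypothesis covers the remaining $\beta$.

Hence some member $S$ of the chain projects onto every $D_\beta$ with $\beta\in E_\alpha$. The clopen sets along which $S$ is closed under patches form a Boolean algebra, and it contains $[a=b]$ for all $a,b\in S$. It separates points: if $\beta<\gamma$, then $|D_\beta|<|D_\gamma|$, so two members of $S$ agree at $\beta$ and differ at $\gamma$. By compactness it contains every clopen set.

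Now let $g\in A_\alpha$. Every point has a clopen neighbourhood on which $g$ agrees with a member of $S$. By compactness, $g$ is obtained from members of $S$ by finitely many patches. Thus $S=A_\alpha$, a contradiction.
\end{proof}

\begin{Theorem}\label{Thm:Counter}
Suppose that there is a coherent family, and that $2^{\lambda}=\lambda^{\aleph_0}$ whenever $\cf\lambda=\omega$. Then there are a variety $\Y$ in a countable language and a non-representable, limit-preserving functor $\HH\colon\Y\to\Set$ such that $|\HH(\B)|\leq|B|^{\aleph_0}$ for all $\B\in\Y$.
\end{Theorem}

\begin{proof}
Let $\Y$ be the variety generated by the algebras $\D_\alpha$.

\begin{fact}\label{Fact:Factor}
Every non-constant homomorphism $f\colon\A_\alpha\to\B$ factors through the restriction to some $\A_\beta$ with $\beta\leq\alpha$ and $|A_\beta|\leq|B|$.
\end{fact}

Let $I$ be the family of clopen $W\subseteq E_\alpha$ such that $f(g)=f(h)$ whenever $g$ and $h$ agree outside $W$. Since $A_\alpha$ is closed under patches, $I$ is an ideal. It is proper, because $f$ is not constant.

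If $f(a)=f(b)$, then the complement of $[a=b]$ belongs to $I$. Indeed, when $g$ and $h$ agree on $[a=b]$,
\[
f(h)=f(s(a,b,g,h))=f(s(a,a,g,h))=f(g).
\]
By compactness, the closed set $E_\alpha\smallsetminus\bigcup I$ is non-empty. Let $\beta$ be its maximum. The clopen set $E_\alpha\smallsetminus E_\beta$ is covered by members of $I$, so it belongs to $I$. Therefore $f$ factors through $\A_\beta$. Since $\beta\notin\bigcup I$, the equality $f(a)=f(b)$ implies $a(\beta)=b(\beta)$. Thus $|A_\beta|=|D_\beta|\leq|B|$, which proves the fact.

For $\beta\leq\alpha$, composition with the restriction embeds $\hom(\A_\beta,\cdot)$ into $\hom(\A_\alpha,\cdot)$. Treating these embeddings as inclusions, put
\[
\HH(\B)\coloneqq\bigcup_{\alpha\in E}\hom(\A_\alpha,\B).
\]
By Fact \ref{Fact:Factor}, this union is attained at every $\alpha\geq|B|$. So $\HH$ is set-valued, and on any set of algebras it agrees with some $\hom(\A_\alpha,\cdot)$. In particular, it preserves limits.

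If $\HH$ were representable, its universal element would belong to some subfunctor $\hom(\A_\alpha,\cdot)$, which would then be all of $\HH$. For $\beta>\alpha$ the identity of $\A_\beta$ would factor through $\A_\alpha$. This is impossible, since $|A_\alpha|<|A_\beta|$.

It remains to estimate $|\HH(\B)|$. Because of the constant $0$, at most one element of $\HH(\B)$ is a constant map. So Fact \ref{Fact:Factor} gives $|\HH(\B)|\leq1$ for finite $\B$, and $|\HH(\B)|\leq\lambda\cdot\lambda^{\lambda}=2^{\lambda}$ when $\lambda\coloneqq|B|$ is infinite.

We prove $|\HH(\B)|\leq\lambda^{\aleph_0}$ by induction on $\lambda$. If $\cf\lambda=\omega$, this follows from the hypothesis. Otherwise, write $\B$ as the union of a chain $\langle\B_i:i<\cf\lambda\rangle$ of subalgebras of smaller cardinality. By Lemma \ref{Lem:NoChain}, every homomorphism $\A_\alpha\to\B$ has its image in some $\B_i$. Hence
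\[
|\HH(\B)|\leq\sum_{i<\cf\lambda}|\HH(\B_i)|\leq\lambda\cdot\lambda^{\aleph_0}=\lambda^{\aleph_0}.\qedhere
\]
\end{proof}

\section{From measure sequences to coherent families}

In this section $\kappa$ denotes a large cardinal. We begin by stating the three known tools that we need.

The first is the preparation of the ground model. Start with GCH and a supercompact cardinal $\kappa$, and perform Silver's reverse Easton iteration that adds $\alpha^{+\omega+1}$ Cohen subsets to each inaccessible $\alpha\leq\kappa$ (see \cite{Me76,Cu10}). This yields a model $V$ with an elementary embedding $j\colon V\to M$ of critical point $\kappa$, where $M$ is closed under $2^{\kappa}$-sequences, and in which for every infinite $\lambda\leq\kappa$
\begin{equation}\label{Eq:Ground}
\begin{gathered}
2^{\lambda}\leq\lambda^{+\omega+1},\text{ with equality if }\lambda\text{ is inaccessible},\\
2^{\lambda}=\lambda^{+}\text{ if }\lambda\text{ is singular}.
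\end{gathered}
\end{equation}

The second is Todor\v{c}evi\'c's theorem \cite{To87}. If $\lambda$ is the successor of an infinite regular cardinal, there is a colouring $c\colon[\lambda]^2\to\lambda$ that takes all values on the pairs from any unbounded subset of $\lambda$. We call such a colouring \textit{strong}.

The third is Radin forcing, as presented in \cite[Section 5.1]{Gi10} and summarized in \cite{BN19}. A \textit{measure sequence} $w$ consists of a critical point $\kappa_w$ followed by $\ell(w)$ measures on $V_{\kappa_w}$. If $\ell(w)>0$, the intersection $F_w$ of these measures is a $\kappa_w$-complete filter closed under diagonal intersections. The embedding $j$ yields a measure sequence $u$ with critical point $\kappa$ and measures
\[
U_\tau\coloneqq\{X\subseteq V_\kappa:u\res\tau\in j(X)\}\qquad(\tau<\kappa^{+}),
\]
where $u\res\tau$ consists of $\kappa$ and the measures $U_\rho$ with $\rho<\tau$.

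A condition of the forcing $\RR_w$ is a finite sequence of pairs $(v,A)$ with increasing critical points, the last of which has $v=w$. Here $A\in F_v$ if $\ell(v)>0$, and $A=\emptyset$ otherwise. The members of $A$ are measure sequences lying above the preceding pair. A condition is extended by shrinking its sets, and by inserting in front of a pair $(v,A)$ new pairs $(v',A')$ with $v'\in A$ and $A'\subseteq A$. We use the following standard properties, where $G\subseteq\RR_u$ is generic.

\begin{enumerate}[\normalfont (R1)]
\item Conditions with the same list of measure sequences are compatible. So if $\kappa_w$ is inaccessible, $\RR_w$ has size at most $2^{\kappa_w}$ and is a union of $\kappa_w$ sets of pairwise compatible conditions.
\item Below a condition in which $v$ occurs, $\RR_w$ is the product of a cone of $\RR_v$ and the part above $v$. Every statement of the forcing language can be decided by shrinking the sets of a given condition.
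\item The sequences other than $u$ that occur in $G$ form a family $\langle w_\alpha:\alpha\in E\rangle$, where $w_\alpha$ has critical point $\alpha$ and $E$ is closed unbounded in $\kappa$. If $\alpha$ is a limit point of $E$, then $\ell(w_\alpha)>0$, and each member of $F_{w_\alpha}$ contains $w_\beta$ for almost all $\beta<\alpha$.
\item $G$ induces generic filters $G_\alpha\subseteq\RR_{w_\alpha}$. Every subset of a cardinal $\lambda<\kappa$ in $V[G]$ belongs to $V[G_\alpha]$ for $\alpha=\max(E\cap(\lambda+1))$, or to $V$ if $\lambda<\min E$.
\item Cardinals are preserved, and $\kappa$ is inaccessible in $V[G]$.
\end{enumerate}

\begin{Theorem}\label{Thm:Radin}
If ZFC with a supercompact cardinal is consistent, then so is NBG together with the following statements:
\begin{enumerate}[\normalfont 1.]
\item There is a coherent family.
\item $2^{\lambda}\leq\lambda^{+\omega+1}$ for every infinite $\lambda$, and $2^{\lambda}=\lambda^{\aleph_0}$ whenever $\cf\lambda=\omega$.
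\end{enumerate}
\end{Theorem}

\begin{proof}
Work in $V$. For each inaccessible $\alpha<\kappa$, use \eqref{Eq:Ground} to choose distinct sets $x^{\alpha}_\xi\subseteq\alpha$ for $\xi<\alpha^{+\omega}$. Choose also strong colourings $c^{\alpha}_n$ of $\alpha^{+n}$ for $2\leq n<\omega$. Let $\D_\alpha$ have universe $\{x^{\alpha}_\xi:\xi<\alpha^{+\omega}\}$, the constant $0\coloneqq x^{\alpha}_0$, the switching function, and the binary operations
\[
f_n(x^{\alpha}_\xi,x^{\alpha}_\eta)\coloneqq\begin{cases}x^{\alpha}_{c^{\alpha}_n(\xi,\eta)}&\text{if }\xi<\eta<\alpha^{+n},\\ 0&\text{otherwise.}\end{cases}
\]
Applying $j$ to these data and evaluating at $\kappa$, we obtain an algebra $\D_\kappa\in M$ with elements $x^{\kappa}_\xi\subseteq\kappa$.

Call a measure sequence $w$ \textit{good} if $\alpha\coloneqq\kappa_w$ is inaccessible, $\ell(w)<\alpha^{+}$, and the following hold in case $\ell(w)>0$.
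\begin{enumerate}[\normalfont (a)]
\item For every basic symbol $f$ and $x_1,\dots,x_k\in D_\alpha$, the filter $F_w$ contains the set of $v$ such that $\beta\coloneqq\kappa_v$ is inaccessible, each $x_i\cap\beta$ lies in $D_\beta$, and $f^{\D_\beta}(x_1\cap\beta,\dots,x_k\cap\beta)=f^{\D_\alpha}(x_1,\dots,x_k)\cap\beta$.
\item Let $n\geq2$, and let $h\colon V_\alpha\to\alpha$ satisfy $h(v)<\kappa_v^{+n}$ on a set in $F_w$. Then there is $x\in D_\alpha$ such that
\[
\{v:x\cap\kappa_v=x^{\kappa_v}_\xi\text{ for some }\xi\text{ with }h(v)<\xi<\kappa_v^{+n}\}\in F_w.
\]
\end{enumerate}

\begin{fact}\label{Fact:Good}
The set of good sequences belongs to $F_u$.
\end{fact}

We must check that $u\res\tau$ is good in $M$ for each $\tau<\kappa^{+}$. The cardinal $\kappa$ is inaccessible in $M$, and $M$ computes the cardinals $\kappa^{+n}$ correctly. Recall that $j(x)\cap\kappa=x$ for every $x\subseteq\kappa$.

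For (a), let $z\coloneqq f^{\D_\kappa}(x_1,\dots,x_k)$ and $\rho<\tau$. The set in question belongs to $U_\rho$ exactly when each $j(x_i)\cap\kappa$ lies in $D_\kappa$ and
\[
f^{\D_\kappa}(j(x_1)\cap\kappa,\dots,j(x_k)\cap\kappa)=j(z)\cap\kappa.
\]
This is true. For (b), the ordinals $j(h)(u\res\rho)$ with $\rho<\tau$ are below $\kappa^{+n}$, and there are at most $\kappa$ of them. Choose $\xi<\kappa^{+n}$ above them all and put $x\coloneqq x^{\kappa}_\xi$. Since $j(x)\cap\kappa=x^{\kappa}_\xi$, the set in (b) belongs to every $U_\rho$ with $\rho<\tau$. This proves the fact.

Let $G\subseteq\RR_u$ be generic and contain a condition whose only pair is $(u,A)$, where all members of $A$ are good. Then every $w_\alpha$ is good. By (R5), the sets of rank below $\kappa$ in $V[G]$, with all collections of them in $V[G]$ as classes, form a model of NBG. We show that this model satisfies 1 and 2, as witnessed by $\langle\D_\alpha:\alpha\in E\rangle$.

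\begin{fact}\label{Fact:Strong}
In $V[G]$, let $\alpha\in E$ and $n\geq2$, and let $X\subseteq\alpha^{+n}$ be unbounded. The subalgebra of $\D_\alpha$ generated by $\{x^{\alpha}_\xi:\xi\in X\}$ contains $x^{\alpha}_\zeta$ for every $\zeta<\alpha^{+n}$.
\end{fact}

By (R4), $X\in V[G_\alpha]$. Let $p\in\RR_{w_\alpha}$ force that $\dot X$ is unbounded, and let $\zeta<\alpha^{+n}$. For unboundedly many $\xi$, some extension $p_\xi$ of $p$ forces $\xi\in\dot X$. By (R1), there is in $V$ an unbounded set of such $\xi$ for which the $p_\xi$ are pairwise compatible. It contains $\xi<\eta$ with $c^{\alpha}_n(\xi,\eta)=\zeta$. A common extension of $p_\xi$ and $p_\eta$ forces $\xi,\eta\in\dot X$. The fact follows by density.

The proof of the next fact adapts Woodin's analysis of names, as presented in \cite{BN19}.

\begin{fact}\label{Fact:Bound}
In $V[G]$, let $\alpha<\kappa$ be a limit point of $E$, let $n\geq2$, and let $h\in\prod_{\beta\in E\cap\alpha}\beta^{+n}$. There is $x\in D_\alpha$ such that, for almost all $\beta<\alpha$, we have $x\cap\beta=x^{\beta}_\xi$ for some $\xi$ with $h(\beta)<\xi<\beta^{+n}$.
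\end{fact}

Put $w\coloneqq w_\alpha$. Since $h\subseteq\alpha\times\alpha$, it has an $\RR_w$-name $\dot h$. Working in $V$, consider any condition $p=d^{\frown}(w,A)$ that forces $\dot h$ to belong to the above product, and in which $A$ consists of good sequences.

Let $v\in A$ be insertable in $p$, and let $p_v$ be the weakest extension that inserts it. By (R2), the forcing below $p_v$ is a product $\mathbb{P}\times\mathbb{Q}$, where $\mathbb{P}$ is a cone of $\RR_v$. For $r\in\mathbb{P}$ and $\xi<\kappa_v^{+n}$, consider the statement about the extension by $\mathbb{Q}$ that $r$ forces $\dot h(\kappa_v)=\xi$ over it. There are fewer than $\alpha$ such statements. By (R2) and the completeness of $F_w$, one condition $(w,A_v)\in\mathbb{Q}$ decides them all.

Let $Z_v$ be the set of $\xi$ for which one of these statements is decided positively. Conditions $r$ that witness distinct members of $Z_v$ are incompatible, so $|Z_v|\leq\kappa_v$ by (R1). Thus $h'(v)\coloneqq\sup Z_v$ is below $\kappa_v^{+n}$. Let $q_v$ be $p_v$ with its last set replaced by $A_v$. Then $q_v$ forces $\dot h(\kappa_v)\in Z_v$, and hence $\dot h(\kappa_v)\leq h'(v)$. Put $h'(v)\coloneqq0$ for all other $v\in V_\alpha$.

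The diagonal intersection
\[
A^{*}\coloneqq\{v'\in A:v'\in A_v\text{ for all insertable }v\in A\cap V_{\kappa_{v'}}\}
\]
belongs to $F_w$. For good sequences, $\kappa_v<\kappa_{v'}$ implies $v\in V_{\kappa_{v'}}$. So every extension of $d^{\frown}(w,A^{*})$ in which $v\in A^{*}$ occurs extends $q_v$. Therefore $d^{\frown}(w,A^{*})$ forces $\dot h(\beta)\leq h'(w_\beta)$ for all $\beta\in E\cap\alpha$ above $d$. By density, $G_\alpha$ contains a condition of this kind. Applying (b) to the corresponding $h'\in V$, and then (R3), proves the fact.

We now verify Definition \ref{Def:Coherent} in $V[G]$. Condition 1 holds because the members of $E$ are inaccessible in $V$ and cardinals are preserved. Condition 3 follows from (a) and (R3).

For condition 2, let $\D_\alpha$ be the union of a chain of subalgebras of uncountable regular length $\delta$. For each $n\geq2$ with $\alpha^{+n}\neq\delta$, some member of the chain contains $x^{\alpha}_\xi$ for unboundedly many $\xi<\alpha^{+n}$. By Fact \ref{Fact:Strong}, it contains $x^{\alpha}_\xi$ for all $\xi<\alpha^{+n}$. As $\delta$ is uncountable, one member works for all these $n$, and it equals $\D_\alpha$.

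For condition 4, let $\alpha$ and $S$ be as stated there. Fix $n\geq2$, and for $\beta\in E\cap\alpha$ put
\[
X_\beta\coloneqq\{\xi<\beta^{+n}:x^{\beta}_\xi=g(\beta)\text{ for some }g\in S\}.
\]
Let $h(\beta)\coloneqq\sup X_\beta$ if $X_\beta$ is bounded in $\beta^{+n}$, and $h(\beta)\coloneqq0$ otherwise. Take $x$ as in Fact \ref{Fact:Bound}, and $g\in S$ with $g(\beta)=x\cap\beta$ for almost all $\beta<\alpha$. For almost all $\beta<\alpha$, the set $X_\beta$ then has an element above $h(\beta)$, and so it is unbounded. Since $\cf\alpha>\omega$, one final segment of $E\cap\alpha$ works for all $n$. On this segment $\{g(\beta):g\in S\}$ generates $\D_\beta$, by Fact \ref{Fact:Strong}. Hence the family is coherent.

It remains to prove 2. Let $\lambda<\kappa$ be infinite. By (R1) and (R4), any new subsets of $\lambda$ are added by an $\alpha^{+}$-c.c.\ forcing of size at most $2^{\alpha}$, where $\alpha\in E$ and $\alpha\leq\lambda$. Counting nice names shows that $2^{\lambda}$ is unchanged. So \eqref{Eq:Ground} gives $2^{\lambda}\leq\lambda^{+\omega+1}$.

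Suppose that $\lambda$ is uncountable and has cofinality $\omega$ in $V[G]$. If $\lambda$ is singular in $V$, then $2^{\lambda}=\lambda^{+}\leq\lambda^{\aleph_0}$. If it is regular in $V$, the chain condition implies $\lambda=\alpha$. Then $\lambda$ is inaccessible in $V$ and remains a strong limit, so again $2^{\lambda}=\lambda^{\aleph_0}$.
\end{proof}

\section{Decomposition of limit-preserving functors}

We can now collect the results of the preceding sections. Part 1 of the next theorem contains \cite[Theorem 5.1]{Mo18}.

\begin{Theorem}\label{Thm:Main}
For a non-trivial functor $\GG\colon\Y\to\X$ between prevarieties, consider the following conditions:
\begin{enumerate}[\normalfont (i)]
\item $\GG$ is naturally isomorphic to a functor $\theta_{\LL}\circ[\kappa]$.
\item $\GG$ has a left adjoint $\FF$.
\item $\GG$ preserves limits and has polynomial growth.
\end{enumerate}
They are related as follows.
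\begin{enumerate}[\normalfont 1.]
\item Conditions {\normalfont(i)} and {\normalfont(ii)} are equivalent and imply {\normalfont(iii)}. When they hold, the possible exponents are exactly the $\kappa>0$ for which $\FF(\Tm_{\X}(1))$ is $\kappa$-generated. For all sufficiently large $\kappa$, one can take $\theta$ to be a single equation and $[\kappa]\colon\Y\to\K$ and $\theta_{\LL}\colon\K\to\X$ to be right adjoints, where $\K$ is a prevariety, and is a (generalized) quasi-variety if $\X$ is one.
\item If \eqref{Eq:Dagger} holds and $\Y$ is a generalized quasi-variety, then all three conditions are equivalent.
\item Relative to a supercompact cardinal, it is consistent that $2^{\lambda}\leq\lambda^{+\omega+1}$ for every infinite $\lambda$ and that {\normalfont(iii)} does not imply {\normalfont(i)}, even when $\Y$ is a variety in a countable language and $\X=\Set$.
\end{enumerate}
\end{Theorem}

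\begin{proof}
1. Right adjoints preserve limits, and the universe of $\theta_{\LL}(\A^{[\kappa]})$ is a subset of $A^{\kappa}$. The rest follows from Theorem \ref{Thm:Prevarieties} and Lemma \ref{Lem:Intermediate}.

2. The forgetful functor $\X\to\Set$ preserves limits. So under (iii), $\GG$ is representable by Theorem \ref{Thm:Growth}, and it decomposes by Theorem \ref{Thm:Prevarieties}.

3. Combine Theorems \ref{Thm:Counter} and \ref{Thm:Radin}. The functor obtained is not representable. Hence it is non-trivial, and by Theorem \ref{Thm:Prevarieties} it does not decompose.
\end{proof}

For quasi-varieties we also obtain a dichotomy that needs no set-theoretic hypothesis.

\begin{Corollary}
Let $\GG$ be a non-trivial limit-preserving functor from a quasi-variety $\Y$ to a prevariety. Exactly one of the following holds:
\begin{enumerate}[\normalfont (i)]
\item $\GG$ decomposes, and there is $n\in\omega$ such that $|\GG(\A)|\leq|A|^{n}$ for all $\A\in\Y$.
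\item There are arbitrarily large $\A\in\Y$ with $|\GG(\A)|\geq2^{|A|}$.
\end{enumerate}
If epimorphisms in $\Y$ are surjective, then {\normalfont(i)} holds if and only if $\GG$ decomposes with a finite exponent.
\end{Corollary}

\begin{proof}
The two cases are clearly exclusive. If (ii) fails, Theorem \ref{Thm:Subexp} shows that $\GG$ is represented by an algebra $\CC$ with a finite dense subset $S$. Homomorphisms from $\CC$ to members of $\Y$ are determined by their values on $S$, so Theorem \ref{Thm:Prevarieties} gives (i). The inclusion of the subalgebra generated by $S$ is an epimorphism. If it is surjective, then $\CC$ is finitely generated, and the exponent can be taken finite. The converse is immediate.
\end{proof}

The hypothesis on growth in Theorem \ref{Thm:Main} cannot be omitted. If $\boldsymbol{S}_\lambda$ is a simple group of size $\lambda$ for each infinite $\lambda$, then $\prod_\lambda\hom(\boldsymbol{S}_\lambda,\cdot)$ is a well-known limit-preserving functor from groups to sets without a left adjoint (see \cite{AKT01}). Our last example explains why part 2, unlike part 1, is restricted to generalized quasi-varieties.

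\begin{exa}[\textsf{Weak Vop\v{e}nka Principle}]
The weak Vop\v{e}nka principle \cite{ART88} states that the opposite of the category of ordinals does not embed fully into the category of graphs. It implies the existence of measurable cardinals (see \cite{Wi19} for its exact strength). So it fails in the constructible universe, where \eqref{Eq:Dagger} holds.

Suppose that it fails. Graphs embed fully into the algebras with two unary operations \cite{HePu66}. Hence there are such algebras $\A_\alpha$, indexed by the ordinals, with exactly one homomorphism $\A_\beta\to\A_\alpha$ if $\alpha\leq\beta$ and none otherwise. Let $\Y$ be the prevariety that they generate. Each $\A_\beta$ has at most one homomorphism to any member of $\Y$.

Let $\HH(\B)$ be a singleton if some $\A_\beta$ maps to $\B$, and empty otherwise. On any set of algebras, $\HH$ agrees with $\hom(\A_\beta,\cdot)$ for all large $\beta$. So $\HH\colon\Y\to\Set$ preserves limits, and it has polynomial growth. A representing algebra would receive a homomorphism from some $\A_\beta$ and admit one to $\A_{\beta+1}$, which is impossible. Thus $\HH$ does not decompose.

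On the other hand, Vop\v{e}nka's principle implies that every prevariety is a generalized quasi-variety \cite{Ad90}. It also yields a supercompact cardinal, and hence \eqref{Eq:Dagger} \cite{Je03}. Therefore the equivalence of the three conditions of Theorem \ref{Thm:Main} for all prevarieties follows from Vop\v{e}nka's principle and implies its weak form. We have not determined its exact strength.
\qed
\end{exa}

\end{document}
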